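\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\mathbb{R}_{*}^{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[CKN inequalities for elliptic systems]{Caffarelli-Kohn-Nirenberg
inequalities for elliptic systems and $L^{1}$ estimates with arbitrary power
weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a homogeneous elliptic system of order $m$ with constant
coefficients on $\R^{N}$, $N\geq 2$, possibly overdetermined, and let
$0\leq j<m$. We determine all $a,b,c\in\R$, $1\leq p,q,r<\infty$ and
$0<\theta\leq 1$ for which
$\||x|^{c}D^{j}u\|_{r}\leq C\||x|^{b}Au\|_{p}^{\theta}
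\||x|^{a}D^{j}u\|_{q}^{1-\theta}$ when
$u\in C_{0}^{\infty}(\R^{N}\setminus\{0\})$. We also solve the corresponding
embedding problem for the space of all the distributions that make the two
norms on the right finite.

When $p=\theta=1$, this settles the problem of the integer exponents in the
weighted limiting estimates for canceling operators. The exceptional values
of $b$ are the integers in two intervals determined by the symbol of $A$.
Cancellation does not suffice when $b=1$. If $j>m-N$, every $b\geq 0$ is
admissible exactly when the maximal minors of the symbol have no common factor.

The proof extends Rabier's splitting of a function into a radial part and a
remainder. The spherical means are replaced by best approximations by
homogeneous solutions of the system.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

Let $V$ and $E$ be finite dimensional Euclidean spaces, let $N\geq 2$ and let
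$A=\sum_{|\sigma|=m}A_{\sigma}\partial^{\sigma}$, where $m\geq 1$ and the
$A_{\sigma}:V\rightarrow E$ are linear. We always assume that $A$ is
\emph{elliptic}, meaning that $A(\xi):=\sum A_{\sigma}\xi^{\sigma}$ is
one-to-one for every $\xi\in\RS:=\R^{N}\setminus\{0\}$. An integer $0\leq j<m$
is fixed and $\ell:=m-j$. For $\lambda\in\R$ and $1\leq t<\infty$, set
\[
[f]_{\lambda,t}:=\Big(\int_{\R^{N}}|x|^{-\lambda t-N}|f|^{t}dx\Big)^{1/t}.
\]
Every $L^{t}$ norm with a power weight has this form. The number $\lambda$ is
the degree of homogeneity at which the integral diverges logarithmically.

Our purpose is to find all $\alpha,\beta,\gamma\in\R$, $1\leq p,q,r<\infty$ and
$0<\theta\leq 1$ for which the Caffarelli-Kohn-Nirenberg (CKN) inequality
\begin{equation}\label{ckn}
[D^{j}u]_{\gamma,r}\leq C[Au]_{\beta-\ell,p}^{\theta}
[D^{j}u]_{\alpha,q}^{1-\theta}
\end{equation}
holds. Of particular interest is the case $p=\theta=1$, namely,
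\begin{equation}\label{L1}
\Big(\int_{\R^{N}}|x|^{(b-\ell+N)r-N}|D^{m-\ell}u|^{r}dx\Big)^{1/r}
\leq C\int_{\R^{N}}|x|^{b}|Au|\,dx.
\end{equation}
By Ornstein's theorem \cite{Or62}, $Au$ does not in general control $D^{m}u$ in
$L^{1}$, so that (\ref{L1}) cannot be reduced to inequalities for the full
gradient. When $b=0$ and $\ell<N$, its validity is governed by the condition
$\bigcap_{\xi\neq 0}A(\xi)V=\{0\}$, under which $A$ is called \emph{canceling}
(\cite{VS13}, \cite{BoVS14}). The papers \cite{DNPi23} and \cite{Zh24} extend
the theory to other exponents, but leave open for which operators (\ref{L1})
holds when $b$ is a nonzero integer.

Some definitions are needed to state the answer. A function on $\RS$ is
\emph{quasi-homogeneous of degree $\mu$} if it has the form $g+\pi\log|x|$, where
$g$ is smooth and positively homogeneous of degree $\mu$ and $\pi$ is a
homogeneous polynomial of degree $\mu$ (thus $\pi=0$ unless
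$\mu\in\{0,1,\dots\}$). Differentiation preserves this class and lowers the
degree by one. Set
\[
\cH_{\lambda}:=\{D^{j}u:\ u\text{ is quasi-homogeneous of degree }\lambda+j
\text{ and }Au=0\text{ in }\RS\}
\]
and $\Lambda:=\{\lambda\in\R:\cH_{\lambda}\neq\{0\}\}$. Let $s(\lambda):=0$ if
$\lambda\notin\Lambda$, let $s(\lambda):=2$ if some member of $\cH_{\lambda}$
has a nonzero logarithmic term, and let $s(\lambda):=1$ otherwise. Lastly, set
\[
\tau_{\theta}:=\frac{\theta}{p}+\frac{1-\theta}{q}-\frac{1}{r}
\]
and denote by $(S_{\theta})$ the following condition:
\begin{quote}
$\tau_{\theta}\leq\frac{\theta\ell}{N}$ and, if $\tau_{\theta}=\frac{\theta\ell}{N}$,
$p=1$ and $\frac1r=1-\frac{\ell}{N}$, then $A$ is canceling.
\end{quote}

\begin{theorem}\label{thA}
Let $\alpha,\beta,\gamma\in\R$, $1\leq p,q,r<\infty$ and $0<\theta\leq 1$. There
is $C>0$ such that (\ref{ckn}) holds for every $u\in C_{0}^{\infty}(\RS;V)$ if and
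only if the following three conditions are satisfied:\newline
(i) $\gamma=\theta\beta+(1-\theta)\alpha$.\newline
(ii) $(S_{\theta})$ holds.\newline
(iii) If $\theta=1$ or $\alpha=\beta$, then $\tau_{\theta}\geq\theta s(\beta)$.
\end{theorem}

Since $\tau_{1}<1$, condition (iii) for $\theta=1$ means that $r\geq p$ and
$\beta\notin\Lambda$. The set $\Lambda$ plays no role when $\theta<1$ and
$\alpha\neq\beta$, but this changes if nothing is assumed about the supports.
Let $\cW$ be the space of the $V$-valued distributions $u$ on $\RS$ such that
$[D^{j}u]_{\alpha,q}$ and $[Au]_{\beta-\ell,p}$ are finite.

\begin{theorem}\label{thB}
Let $\alpha,\beta,\gamma\in\R$ and $1\leq p,q,r<\infty$. There is $C>0$ such that
\begin{equation}\label{emb}
[D^{j}u]_{\gamma,r}\leq C\big([Au]_{\beta-\ell,p}+[D^{j}u]_{\alpha,q}\big),
\qquad\forall u\in\cW,
\end{equation}
if and only if one of the following conditions is satisfied:\newline
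(i) $\gamma=\alpha$ and $r=q$.\newline
(ii) $\alpha\neq\beta$, $\gamma=\theta\beta+(1-\theta)\alpha$ with $\theta\in(0,1]$,
$(S_{\theta})$ holds, $r\geq p$ if $\theta=1$, and $\Lambda$ does not meet the
interval with endpoints $\alpha$ (excluded) and $\gamma$ (included).\newline
(iii) $\alpha=\beta=\gamma$, $r>q$ and $(S_{1})$ holds.\newline
(iv) $\alpha=\beta=\gamma\notin\Lambda$ and $p\leq r<q$.
\end{theorem}

The set $\Lambda$ is described by two indices. The first one, $\nu$, is the
supremum of the degrees of the polynomial solutions of $Au=0$, so that
$m-1\leq\nu\leq\infty$. For the second one, let $\cR_{n}$ be the space of the
homogeneous polynomials $P:\R^{N}\rightarrow E$ of degree $n$ such that
$P(\xi)\in A(\xi)V$ for every $\xi\neq 0$ (and $\cR_{n}:=\{0\}$ if $n<0$). Then,
\[
\kappa:=\inf\{n:\text{ some }P\in\cR_{n}\text{ is not of the form }
A(\xi)\pi(\xi)\text{ with }\pi\text{ a polynomial}\},
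\]
where $\inf\emptyset=\infty$. Note that $\kappa\geq 1$ if and only if $A$ is
canceling.

\begin{theorem}\label{thC}
(i) The spaces $\cH_{\lambda}$ are finite dimensional and
\[
\Lambda=\{\lambda\in\Z:\ 0\leq\lambda\leq\nu-j\ \text{ or }\
\lambda\leq\ell-N-\kappa\}.
\]
(ii) If the maximal minors of $A(\xi)$ have no nonconstant common factor, then
$\kappa=\infty$. Otherwise, $\kappa\leq m\dim V-2$.
\end{theorem}

\begin{corollary}\label{corD}
Let $b\in\R$ and $1\leq r<\infty$. Then, (\ref{L1}) holds for every
$u\in C_{0}^{\infty}(\RS;V)$ if and only if\newline
(i) $\frac1r>1-\frac{\ell}{N}$, or $\frac1r=1-\frac{\ell}{N}$ and $\kappa\geq1$,
and\newline
(ii) $b$ is not an integer in $[m-N-\nu,\ell-N]\cup[\kappa,\infty)$.\newline
If $b>\ell-N$, the same conditions characterize its validity on
$C_{0}^{\infty}(\R^{N};V)$.
\end{corollary}

Suppose that $\ell<N$ and that $r=1$. The nonnegative exponents for which
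(\ref{L1}) fails are then $\kappa,\kappa+1,\dots$, so that cancellation is the
first of an infinite sequence of conditions. No two of these are equivalent
(Subsection \ref{exHodge}). They all hold exactly when the maximal minors are
coprime, a condition known from Ehrenpreis' work \cite{Eh61} on the Hartogs
phenomenon.

When $A$ is the gradient, (\ref{ckn}) goes back to Caffarelli, Kohn and Nirenberg
\cite{CaKoNi84} for locally integrable weights, and Theorem \ref{thB} is the
theorem of Rabier \cite{Ra12}. Higher order gradients were considered by Lin
\cite{Li86}. Lin also lets the order of differentiation on the left exceed the
one in the last factor, which is not done here. For determined systems and
$\theta=1<p=r$, the role of the homogeneous solutions is classical (Kondrat'ev
\cite{Ko67}, Lockhart and McOwen \cite{LoMc83}), and we claim no novelty in that
case. Among the results about particular operators, we mention the weighted Korn
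inequalities in \cite{KoOl88}, the Rellich inequalities in \cite{MeSoSp15} and the
sharp $L^{2}$ inequalities for curl-free fields in \cite{DuNg26}. We know of no
earlier characterization for general systems when $\theta<1$.

The study of (\ref{L1}) grew out of the work of Bourgain and Brezis \cite{BoBr07}
and Maz'ya \cite{Ma10}. Van Schaftingen \cite{VS13} settled the Sobolev case
$b=0$, $r=\frac{N}{N-\ell}$, and Bousquet and Van Schaftingen \cite{BoVS14} the
smaller values of $r$. De N\'{a}poli and Picon \cite{DNPi23} reached $0\leq b<1$
for canceling operators, by means of a Stein-Weiss inequality that fails when
$b=1$. Zhang \cite{Zh24} extended that inequality to the positive nonintegers
under moment conditions. For $b=1$, Zhang obtained an inequality of Korn type,
with a specific example in the plane. The recent preprint \cite{Zh26} returns to
the positive exponents. We have not compared it in detail with Corollary
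\ref{corD}, and we claim no priority for the positive exponents it may cover.

The method comes from \cite{Ra12}. There, a function is split into its spherical
mean and a remainder. The mean is handled by one-dimensional inequalities. The
remainder is handled, as in \cite{CaKoNi84}, by a Poincar\'{e} inequality on
dyadic annuli followed by a summation. Neither step is available as such for a
system: spherical means need not commute with $A$, and the kernel of $A$ on an
annulus may be infinite dimensional. We replace the mean on each dyadic annulus
by the nearest point of $\cH_{\lambda}$. These points obey a difference equation
in one variable. The remainder satisfies a Poincar\'{e} inequality, no longer on
each annulus, but after summation. This is proved by a three annuli argument of
the kind used by Simon \cite{Si85}.

Section \ref{necessary} is devoted to the necessity. Theorem \ref{thC} is proved
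in Section \ref{solutions}, independently of the rest. The local estimates and
the splitting are in Sections \ref{local} and \ref{splitting}. The sufficiency is
then obtained in Sections \ref{equal} and \ref{distinct}, and examples are given
in Section \ref{examples}.

\subsection{Notation\label{notation}}

The letter $C$ stands for positive constants that may change from line to line
and, in the estimates, do not depend on $u$. We fix
$\zeta\in C_{0}^{\infty}(\R^{N})$ equal to $1$ near $0$ and set
$\Omega:=\{1<|x|<4\}$ and $\Omega':=\{\frac12<|x|<8\}$. Let $X$ be the space of the
distributions $u$ on $\RS$ with $D^{j}u\in L_{loc}^{1}$ and $Au\in L_{loc}^{p}$.
For $u\in X$ and $k\in\Z$, set $u_{k}(x):=2^{-jk}u(2^{k}x)$. The norms of
$D^{j}u_{k}$ in $L^{1}(\Omega)$, $L^{q}(\Omega)$ and $L^{r}(\Omega)$ are denoted by
$M_{k}$, $Q_{k}$ and $R_{k}$, and $F_{k}:=\|Au_{k}\|_{L^{p}(\Omega)}$. A prime
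indicates that $\Omega$ is replaced by $\Omega'$. Thus, $M_{k}\leq CQ_{k}$ and
$M_{k}'\leq C(M_{k-1}+M_{k}+M_{k+1})$, and likewise for $Q_{k}'$ and $F_{k}'$. For
a sequence $z=(z_{k})_{k\in\Z}$, we write $|z|_{t}:=(\sum_{k}|z_{k}|^{t})^{1/t}$.
Then,
\begin{equation}\label{dyadic}
\begin{gathered}
{[D^{j}u]_{\gamma,r}}\asymp|(2^{-\gamma k}R_{k})|_{r},\qquad
[D^{j}u]_{\alpha,q}\asymp|(2^{-\alpha k}Q_{k})|_{q},\\
[Au]_{\beta-\ell,p}\asymp|(2^{-\beta k}F_{k})|_{p}.
\end{gathered}
\end{equation}
When $u(x)$ is replaced by $t^{-j}u(tx)$, $t>0$, these three norms are multiplied
by $t^{\gamma}$, $t^{\alpha}$ and $t^{\beta}$, respectively.

\section{Necessary conditions\label{necessary}}

Besides dilations, two families of test functions are used. The first one
concentrates at a point $e$ of the unit sphere. If $v\in C_{0}^{\infty}(\R^{N};V)$
and $v^{\varepsilon}(x):=\varepsilon^{j}v((x-e)/\varepsilon)$, then for all
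$\lambda$ and $t$,
\begin{equation}\label{conc}
\varepsilon^{-N/t}[D^{j}v^{\varepsilon}]_{\lambda,t}\rightarrow\|D^{j}v\|_{t},
\qquad
\varepsilon^{\ell-N/p}[Av^{\varepsilon}]_{\lambda,p}\rightarrow\|Av\|_{p}
\end{equation}
as $\varepsilon\rightarrow 0$. The second one spreads over many scales.

\begin{lemma}\label{slow}
Given $\lambda\in\R$, there are $v_{n}\in C_{0}^{\infty}(\RS;V)$ such that, as
$n\rightarrow\infty$, $[D^{j}v_{n}]_{\lambda,t}\asymp n^{1/t}$ for every
$1\leq t<\infty$ and $[Av_{n}]_{\lambda-\ell,p}=O(n^{1/p-s(\lambda)})$.
\end{lemma}

\begin{proof}
Let $0\neq\varphi\in C_{0}^{\infty}(\R)$, $\rho:=\log|x|$ and $s:=s(\lambda)$. The
functions below are supported in a set $|\rho|\leq Cn$, whose $|x|^{-N}dx$-measure
is $O(n)$. Hence, it suffices to achieve
\begin{equation}\label{goal}
D^{j}v_{n}=\psi(\rho/n)h+O(n^{-1}|x|^{\lambda}),\qquad
Av_{n}=O(n^{-s}|x|^{\lambda-\ell}),
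\end{equation}
with $\psi\in\{\varphi,\varphi'\}$ and $h\neq 0$ homogeneous of degree $\lambda$.

If $s=0$, take $v_{n}:=\varphi(\rho/n)g$, where $g$ is smooth and homogeneous of
degree $\lambda+j$ and $D^{j}g\neq 0$.

If $s\geq 1$, choose a solution $u=g+\pi\rho$, quasi-homogeneous of degree
$\lambda+j$, with $D^{j}u=h_{0}+h_{1}\rho\neq 0$. Here $h_{1}=D^{j}\pi$, which
vanishes if $s=1$ and may be assumed nonzero if $s=2$. The coefficient of $\rho$
in $Au$ is $A\pi$, so that $A\pi=0$. Set
\[
v_{n}:=n^{1-s}\big(\varphi'(\rho/n)g+n\varphi(\rho/n)\pi\big).
\]
Fix $x_{0}\in\RS$ and let $\rho_{0}:=\log|x_{0}|$. By Taylor's formula,
\[
n^{s-1}v_{n}=\varphi'(\rho_{0}/n)u+
\big(n\varphi(\rho_{0}/n)-\rho_{0}\varphi'(\rho_{0}/n)\big)\pi+e_{n},
\]
where $D^{i}e_{n}(x_{0})=O(n^{-1}|x_{0}|^{\lambda+j-i})$ for $i\leq m$, uniformly in
$x_{0}$. Applying $A$ at $x_{0}$ gives the second relation in (\ref{goal}).
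Applying $D^{j}$ gives
$n^{s-1}D^{j}v_{n}=\varphi'(\rho/n)h_{0}+n\varphi(\rho/n)h_{1}+O(n^{-1}|x|^{\lambda})$,
and hence the first one.
\end{proof}

\begin{theorem}\label{necA}
The conditions of Theorem \ref{thA} are necessary.
\end{theorem}

\begin{proof}
Dilations yield (i). If $\theta=1$ or $\alpha=\beta$, then $\gamma=\beta$ and Lemma
\ref{slow} shows that $n^{1/r}\leq Cn^{\theta(1/p-s(\beta))+(1-\theta)/q}$. This is
(iii).

By (\ref{conc}), $\tau_{\theta}\leq\theta\ell/N$ and, in case of equality,
$\|D^{j}v\|_{r}\leq C\|Av\|_{p}^{\theta}\|D^{j}v\|_{q}^{1-\theta}$ for
$v\in C_{0}^{\infty}(\R^{N};V)$. If also $p=1$ and $\frac1r=1-\frac{\ell}{N}$, then
$\theta=1$ or $q=r$. In both cases,
\begin{equation}\label{sob}
\|D^{j}v\|_{N/(N-\ell)}\leq C\|Av\|_{1}.
\end{equation}
This is (\ref{ckn}) with $\theta=p=1$ and $\beta=\gamma=\ell-N$. By the necessity of
(iii), $\ell-N\notin\Lambda$. Thus, $\kappa\geq 1$ by Theorem \ref{thC}, that is,
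$A$ is canceling.
\end{proof}

\begin{theorem}\label{necB}
The conditions of Theorem \ref{thB} are necessary.
\end{theorem}

\begin{proof}
From (\ref{emb}), we get
$[D^{j}u]_{\gamma,r}\leq C(t^{\beta-\gamma}[Au]_{\beta-\ell,p}
+t^{\alpha-\gamma}[D^{j}u]_{\alpha,q})$ for every $t>0$. Therefore, $\gamma$ lies in
the closed interval with endpoints $\alpha$ and $\beta$.

\textit{Case 1:} $\alpha\neq\beta$. Write $\gamma=\theta\beta+(1-\theta)\alpha$. The
infimum over $t$ gives (\ref{ckn}) for test functions. If $\theta=0$, then
$r\leq q$ by (\ref{conc}) and $r\geq q$ by Lemma \ref{slow}, so that (i) holds. If
$\theta>0$, Theorem \ref{necA} gives $(S_{\theta})$, and $r\geq p$ when $\theta=1$.
Suppose that $\lambda\in\Lambda$ and $\alpha<\lambda\leq\gamma$, and let $u$ be a
solution with $0\neq D^{j}u\in\cH_{\lambda}$. Since $A(\zeta u)$ has compact support
in $\RS$ and $\lambda>\alpha$, we have $\zeta u\in\cW$. But
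$[D^{j}(\zeta u)]_{\gamma,r}=\infty$, a contradiction. If $\gamma\leq\lambda<\alpha$,
use $(1-\zeta)u$ instead. Thus, (ii) holds.

\textit{Case 2:} $\alpha=\beta=\gamma$. If $r=q$, (i) holds. If $r>q$, substitute
$v^{\varepsilon}$ into (\ref{emb}) and divide by $\varepsilon^{N/r}$. The term with
exponent $q$ tends to $0$. Hence $\tau_{1}\leq\ell/N$, and (\ref{sob}) holds if
$\tau_{1}=\ell/N$ and $p=1$. As above, $(S_{1})$ follows. If $r<q$, Lemma
\ref{slow} gives $n^{1/r}\leq C(n^{1/p-s(\beta)}+n^{1/q})$. This forces $s(\beta)=0$
and $r\geq p$, which is (iv).
\end{proof}

\section{The solutions of $Au=0$ in $\RS$\label{solutions}}

Set $G(\xi):=A(\xi)^{T}A(\xi)$ and $A^{\dagger}(\xi):=G(\xi)^{-1}A(\xi)^{T}$. The
polynomial $\det G$ is homogeneous and elliptic, of degree $2m\dim V$. By
\cite[Theorem 7.1.20]{Ho83}, the associated operator has a tempered fundamental
solution $\Phi$, quasi-homogeneous of degree $2m\dim V-N$ on $\RS$, whose
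derivatives of order less than $2m\dim V$ are locally integrable. Let $K$ be
obtained by applying to $\Phi$ the operator with symbol
$(\operatorname{adj}G)A^{T}$. Then:
\begin{itemize}
\item[(K1)] $v=K*Av$ for every distribution $v$ with compact support.
\item[(K2)] On $\RS$, $\widehat{K}$ is a nonzero constant multiple of $A^{\dagger}$.
\item[(K3)] On $\RS$, $K$ is quasi-homogeneous of degree $m-N$. Its derivatives of
order less than $m$ are in $L_{loc}^{1}(\R^{N})$.
\end{itemize}
If $P$ is an $E$-valued polynomial, set $K_{P}:=K*P(\partial)\delta_{0}$. When $P$ is
homogeneous of degree $n$, $K_{P}$ is quasi-homogeneous of degree $m-N-n$ on $\RS$.
Observe that $P\in\cR_{n}$ has the form $A\pi$ with $\pi$ a polynomial if and only
if $A^{\dagger}P$ is a polynomial.

\begin{lemma}\label{structure}
Suppose that $u\in X$, $Au=0$ and $M_{k}=O(2^{c|k|})$ for some $c$. Then, $u$ is a
finite sum of quasi-homogeneous solutions of distinct degrees $\mu\in\Z$. The term
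of degree $\mu$ has the form $K_{P}+\pi$, where $P\in\cR_{m-N-\mu}$ and $\pi$ is a
homogeneous polynomial of degree $\mu$.
\end{lemma}

\begin{proof}
By Poincar\'{e}'s inequality on the overlapping annuli $2^{k}\Omega$, the
exponential bound passes from $D^{j}u$ to $D^{j-1}u,\dots,u$, with a larger $c$.
Hence, $u$ extends to a tempered distribution $U$ on $\R^{N}$. Since $AU$ is
supported at $0$, $AU=P(\partial)\delta_{0}$ for some polynomial $P$, that is,
$A(\mathrm{i}\xi)\widehat{U}=P(\mathrm{i}\xi)$.

It follows that $\widehat{U}=\widehat{K_{P}}$ on $\RS$, so that $U-K_{P}$ is a
polynomial. It also follows that $P(\mathrm{i}\xi)$ lies in the complexification of
$A(\xi)V$ if $\xi\neq0$. This space is unchanged when $\xi$ is multiplied by $t>0$,
so the homogeneous part of $P$ of degree $n$ is in $\cR_{n}$. Now group the terms
of $U$ by degree. Quasi-homogeneous functions of distinct degrees are linearly
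independent, whence each group is annihilated by $A$ in $\RS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(i) By Lemma \ref{structure}, $\Lambda\subset\Z$. If $\lambda\in\Z$ and
$n:=\ell-N-\lambda$, every quasi-homogeneous solution of degree $\lambda+j$ has the
form $K_{P}+\pi$ with $P\in\cR_{n}$ and $\pi$ homogeneous of degree $\lambda+j$. In
particular, $\dim\cH_{\lambda}<\infty$.

\textit{Case 1:} $\lambda\geq 0$. The homogeneous parts and the derivatives of a
polynomial solution are solutions. Thus, if $\lambda+j\leq\nu$, there is a nonzero
homogeneous polynomial solution of degree $\lambda+j$, and $\lambda\in\Lambda$. If
$\lambda+j>\nu\geq m-1$, then $n<0$, so that $P=0$ and then $\pi=0$. This agrees with
the stated formula, since $\lambda\leq\ell-N-\kappa$ implies $\lambda+j\leq\nu$.

\textit{Case 2:} $\lambda<0$. If $n<\kappa$, then $P=A\pi_{1}$ with $\pi_{1}$ a
polynomial, and $K_{P}=\pi_{1}(\partial)\delta_{0}$ by (K1). Thus, the members of
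$\cH_{\lambda}$ are polynomials of negative degree, hence $0$.

Suppose that $n\geq\kappa$. If a rational function is not a polynomial, its
products with $\xi_{1}$ and with $\xi_{2}$ are not both polynomials. By induction
from $\kappa$, there is $P\in\cR_{n}$ such that $A^{\dagger}P$ is not a polynomial.
Since $AA^{\dagger}P=P$ on $\RS$, the distribution $AK_{P}-P(\partial)\delta_{0}$ is
a polynomial. It is quasi-homogeneous of degree $-N-n<0$ on $\RS$, hence $0$.
Therefore, $D^{j}K_{P}\in\cH_{\lambda}$. If $D^{j}K_{P}$ vanished on the connected
set $\RS$, then $K_{P}$ would be the sum of a polynomial and a distribution
supported at $0$. By (K2), $A^{\dagger}P$ would be a polynomial. Thus,
$\lambda\in\Lambda$.

(ii) If $P\in\cR_{n}$, the rational vector $A^{\dagger}P$ solves $A(A^{\dagger}P)=P$.
By Cramer's rule, its least common denominator divides every maximal minor. If
these are coprime, it is constant and so $\kappa=\infty$.

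Otherwise, let $g\in\R[\xi]$ be an irreducible common factor. It is homogeneous. By
ellipticity it has no zero in $\RS$, so that $\deg g\geq 2$. Let $i<\dim V$ be the
largest order of a minor not divisible by $g$ (the minor of order $0$ being $1$).
Add one column to such a minor. The signed minors of order $i$ of the resulting
$i\times(i+1)$ block, completed by zeros, form a vector $\pi$ which is homogeneous
of degree $mi$ and not divisible by $g$. Each entry of $A\pi$ is $0$ or, up to
sign, a minor of order $i+1$. Thus, $P:=A\pi/g$ is a polynomial, and it belongs to
$\cR_{n}$ with $n=m(i+1)-\deg g\leq m\dim V-2$. Finally, $A^{\dagger}P=\pi/g$ is not
a polynomial.
\end{proof}

\begin{corollary}\label{liouville}
If $u\in X$, $Au=0$ and $M_{k}\leq C(1+|k|)^{2}2^{\lambda k}$ for every $k\in\Z$,
then $D^{j}u\in\cH_{\lambda}$.
\end{corollary}

\begin{proof}
By Lemma \ref{structure}, $D^{j}u$ is a finite sum of functions
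$h_{\mu}\in\cH_{\mu}$. If $h_{\mu}\neq 0$ and $|k|$ is large, the norm of
$h_{\mu}(2^{k}\cdot)$ in $L^{1}(\Omega)$ lies between $C^{-1}2^{\mu k}$ and
$C|k|2^{\mu k}$. Letting $k\rightarrow\infty$ shows that the largest such $\mu$ is
at most $\lambda$. Letting $k\rightarrow-\infty$ shows that the smallest is at
least $\lambda$.
\end{proof}

\section{Estimates on a single annulus\label{local}}

\begin{lemma}\label{rep}
Let $\omega\Subset\omega'\Subset\RS$ be open annuli centered at $0$ and let
$\chi\in C_{0}^{\infty}(\omega')$ equal $1$ near $\overline{\omega}$. For every
$u\in X$, there is a polynomial $\pi$ of degree less than $j$ such that
\[
u-\pi=K*(\chi Au)+h\ \text{ in }\omega,\qquad
\|h\|_{C^{n}(\overline{\omega})}\leq C_{n}\|D^{j}u\|_{L^{1}(\omega')}\quad(n\geq 0).
\]
\end{lemma}

\begin{proof}
By Poincar\'{e}'s inequality, $\pi$ can be chosen so that $v:=u-\pi$ satisfies
$\|v\|_{L^{1}(\omega')}\leq C\|D^{j}u\|_{L^{1}(\omega')}$. Next,
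$A(\chi v)=\chi Au+\sum_{|\sigma|<m}\partial^{\sigma}(c_{\sigma}v)$, where the smooth
coefficients $c_{\sigma}$ are supported in $\operatorname{Supp}\nabla\chi$. By (K1),
the formula holds with $h:=\sum\partial^{\sigma}K*(c_{\sigma}v)$. The bound follows
because $K$ is smooth on $\RS$ and $\operatorname{Supp}\nabla\chi$ is at positive
distance from $\omega$.
\end{proof}

\begin{lemma}\label{compact}
Let $v_{n}\in X$. If $D^{j}v_{n}$ is bounded and $Av_{n}\rightarrow 0$ in
$L_{loc}^{1}(\RS)$, there is $u\in X$ such that $Au=0$ and, along a subsequence,
$D^{j}v_{n}\rightarrow D^{j}u$ in $L_{loc}^{1}(\RS)$.
\end{lemma}

\begin{proof}
After subtracting polynomials of degree less than $j$, the derivatives of $v_{n}$
of order less than $j$ have mean $0$ on $\Omega$. Then, $v_{n}$ is bounded in
$L_{loc}^{1}$ and a subsequence tends to a distribution $u$ with $Au=0$. On every
annulus $\omega$, Lemma \ref{rep} and (K3) show that $D^{j}v_{n}$ is the sum of a
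sequence tending to $0$ in $L^{1}(\omega)$ and a sequence bounded in
$C^{1}(\overline{\omega})$. Hence, it is relatively compact in $L^{1}(\omega)$.
\end{proof}

Cancellation is needed only in the next proof, through the theorem of Van
Schaftingen \cite[Theorem 1.3]{VS13}: \emph{if $A$ is elliptic and canceling, then
$\|D^{m-1}v\|_{N/(N-1)}\leq C\|Av\|_{1}$ for $v\in C_{0}^{\infty}(\R^{N};V)$.} By
mollification and Sobolev's inequality, (\ref{sob}) follows when $\ell<N$, for all
compactly supported $v$ with $Av\in L^{1}$. The standard facts about
Littlewood-Paley decompositions and Besov spaces used below are in \cite{Tr83}.

\begin{theorem}\label{locest}
If $0<\theta\leq 1$ and $(S_{\theta})$ holds, then
\[
R_{k}\leq C\big((F_{k}')^{\theta}(Q_{k}')^{1-\theta}+M_{k}'\big),
\qquad\forall u\in X,\ \forall k\in\Z.
\]
\end{theorem}

\begin{proof}
We may take $k=0$ and write $F,Q,M$ for $F_{0}',Q_{0}',M_{0}'$. Use Lemma \ref{rep}
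with $\Omega\Subset\omega\Subset\omega':=\Omega'$ and set $w:=D^{j}K*(\chi Au)$. Then,
$|D^{j}u-w|\leq CM$ on $\omega$. Choose $\chi_{1}\in C_{0}^{\infty}(\omega)$ equal to
$1$ on $\Omega$ and set $g:=\chi_{1}w$, so that
\[
R_{0}\leq\|g\|_{L^{r}(\Omega)}+CM\quad\text{and}\quad\|g\|_{q}\leq C(Q+M)\leq CQ.
\]

Let $(\Delta_{n})_{n\geq 0}$ be an inhomogeneous Littlewood-Paley decomposition. By
(K2), if $n\geq 1$, then $\Delta_{n}D^{j}K=2^{n(N-\ell)}\phi(2^{n}\cdot)$ for a fixed
Schwartz function $\phi$. Thus, the norm of $w-\Delta_{0}w$ in $B_{p,\infty}^{\ell}$
is at most $CF$. Also, $\Delta_{0}D^{j}K$ is smooth, so each derivative of
$\Delta_{0}w$ is bounded by $CF$ on $\omega$. Since multiplication by $\chi_{1}$ is
bounded on $B_{p,\infty}^{\ell}$, we obtain
\[
\|\Delta_{n}g\|_{p}\leq C2^{-n\ell}F,\qquad\|\Delta_{n}g\|_{q}\leq CQ\qquad(n\geq 0).
\]
Let $t\in[0,1]$ and interpolate these bounds by H\"{o}lder's inequality. Then use
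Bernstein's inequality if $\tau_{t}\geq 0$, and the boundedness of $\Omega$ if
$\tau_{t}<0$. The result is
\begin{equation}\label{LP}
\|\Delta_{n}g\|_{L^{r}(\Omega)}\leq
C2^{n(N\max\{\tau_{t},0\}-t\ell)}F^{t}Q^{1-t}.
\end{equation}

\textit{Case 1:} $\tau_{\theta}<\theta\ell/N$. Take $t=\theta$ in (\ref{LP}) and sum
over $n$.

\textit{Case 2:} $\tau_{\theta}=\theta\ell/N$, $\theta<1$ and
$\eta:=\frac Np-\ell-\frac Nq\neq 0$. For $t$ near $\theta$, we have $\tau_{t}>0$ and
$N\tau_{t}-t\ell=\eta(t-\theta)$. We may assume $F,Q\in(0,\infty)$. With
$x_{n}:=2^{n\eta}F/Q$ and $t=\theta\pm\varepsilon$, (\ref{LP}) becomes
\[
\|\Delta_{n}g\|_{L^{r}(\Omega)}\leq
CF^{\theta}Q^{1-\theta}\min\{x_{n}^{\varepsilon},x_{n}^{-\varepsilon}\}.
\]
The sum of these minima is bounded independently of $F/Q$.

\textit{Case 3:} $\tau_{\theta}=\theta\ell/N$ and either $\theta=1$ or $\eta=0$. Then,
$\frac1r=\frac1p-\frac{\ell}{N}$, so that $\ell<N$. If $\theta<1$, we also have $q=r$
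and $R_{0}\leq Q$. Since $\min\{F+M,Q\}\leq F^{\theta}Q^{1-\theta}+M$, it suffices to
prove $R_{0}\leq C(F+M)$. If $p>1$, this follows from $|D^{j}K|\leq C|x|^{\ell-N}$ and
the Hardy-Littlewood-Sobolev inequality. If $p=1$, then $A$ is canceling. By Lemma
\ref{rep} and (K3), $\|u-\pi\|_{W^{m-1,1}(\omega)}\leq C(F+M)$. Thus,
$v:=\chi_{1}(u-\pi)$ satisfies $\|Av\|_{1}\leq C(F+M)$, and (\ref{sob}) completes the
proof.
\end{proof}

\section{A substitute for the spherical mean\label{splitting}}

Fix $\lambda\in\R$ and set $\bar{M}_{k}:=2^{-\lambda k}M_{k}$ and
$\bar{F}_{k}:=2^{-\lambda k}F_{k}$. A member of $\cH_{\lambda}$ that vanishes on an
annulus centered at $0$ is $0$. Hence, the $L^{1}$ norms on such annuli are
equivalent norms on $\cH_{\lambda}$. We denote by $|\cdot|$ the norm of
$L^{1}(\Omega)$.

The dilation $Jh(x):=2^{-\lambda}h(2x)$ maps $\cH_{\lambda}$ into itself, and
$J(h_{0}+h_{1}\log|x|)=h_{0}+h_{1}\log|x|+h_{1}\log 2$. Therefore, on $\cH_{\lambda}$,
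\begin{equation}\label{J}
(J-I)^{s(\lambda)}=0,\qquad J^{k}=I+k(J-I),\qquad\|J^{k}\|\leq C(1+|k|).
\end{equation}

Given $u\in X$, let $y_{k}$ be a point of $\cH_{\lambda}$ nearest to
$w_{k}:=2^{-\lambda k}D^{j}u_{k}$ in $L^{1}(\Omega)$ and let $d_{k}:=|w_{k}-y_{k}|$. The
sequences $y$ and $d$ play the parts of the radial component and of the remainder
in \cite{Ra12}. If $\lambda\notin\Lambda$, then $y=0$ and $d=\bar{M}$. In general,
\begin{equation}\label{split}
\begin{gathered}
d_{k}\leq\bar{M}_{k}\leq d_{k}+|y_{k}|,\qquad|y_{k}|\leq 2\bar{M}_{k},\\
|y_{k+1}-Jy_{k}|\leq C(d_{k}+d_{k+1}).
\end{gathered}
\end{equation}
The last inequality holds because $w_{k+1}=Jw_{k}$. Indeed, in
$L^{1}(\{1<|x|<2\})$, this function is within $d_{k+1}$ of $y_{k+1}$ and within
$Cd_{k}$ of $Jy_{k}$.

\begin{theorem}\label{three}
There is an integer $L=L(\lambda)\geq 1$ such that
\[
d_{k}\leq\frac12\max_{|i|\leq L}d_{k+i}+L\max_{|i|\leq L}\bar{F}_{k+i},
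\qquad\forall u\in X,\ \forall k\in\Z.
\]
\end{theorem}

\begin{proof}
Otherwise, there is a counterexample $v_{n}$ for each $L=n$. After a dilation and a
multiplication by a constant, we may assume $k=0$ and $d_{0}=1$. Then, $d_{i}\leq 2$
and $\bar{F}_{i}\leq 1/n$ for $|i|\leq n$. Subtracting a quasi-homogeneous solution
of degree $\lambda+j$ changes neither $d$ nor $\bar{F}$, so we may also assume
$y_{0}=0$. By (\ref{J}) and (\ref{split}), $|y_{i}|$ and $\bar{M}_{i}$ are at most
$C(1+|i|)^{2}$ for $|i|\leq n$, with $C$ independent of $n$.

Lemma \ref{compact} now provides a solution $u$ of $Au=0$ for which $d_{0}=1$ and
$\bar{M}_{i}\leq C(1+|i|)^{2}$ for every $i\in\Z$. By Corollary \ref{liouville},
$D^{j}u\in\cH_{\lambda}$. But then $d_{0}=0$, a contradiction.
\end{proof}

Set $\varepsilon_{\lambda}:=\frac{1}{2L}$. Part (i) below is the Poincar\'{e}
inequality announced in the Introduction.

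\begin{corollary}\label{poincare}
(i) If $u\in X$ and $\bar{M}_{k}=O(2^{\varepsilon_{\lambda}|k|})$, then
$|d|_{p}\leq C[Au]_{\lambda-\ell,p}$.\newline
(ii) Let $\alpha\leq\lambda<\beta$ and
$\delta:=\min\{\varepsilon_{\lambda},\beta-\lambda\}$. Suppose that
\begin{equation}\label{norm}
[D^{j}u]_{\alpha,q}\leq 1,\qquad[Au]_{\beta-\ell,p}\leq 1
\end{equation}
and that $M_{k}=O(2^{(\lambda-\delta)k})$ as $k\rightarrow-\infty$. Then,
$d_{k}\leq C2^{\delta k}$ for $k\leq 0$.\newline
In both parts, $C$ does not depend on the constant implicit in the hypothesis.
\end{corollary}

\begin{proof}
Let $0<\delta\leq\varepsilon_{\lambda}$. Suppose that $d_{k}=O(2^{\delta|k|})$ and that
$d_{k}\leq\frac12\max_{|i|\leq L}d_{k+i}+g_{k}$ for every $k$, where $g_{k}\geq 0$. For
fixed $k$, the number $B:=\sup_{i}2^{-\delta|i-k|}d_{i}$ is finite and
$B\leq 2^{\delta L-1}B+\sup_{i}2^{-\delta|i-k|}g_{i}$. Since
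$2^{\delta L-1}\leq 2^{-1/2}<\frac34$, we get
\begin{equation}\label{iter}
d_{k}\leq 4\sup_{i}2^{-\delta|i-k|}g_{i}.
\end{equation}

(i) Take $\delta:=\varepsilon_{\lambda}$ and $g_{k}:=L\max_{|i|\leq L}\bar{F}_{k+i}$.
Bound the supremum in (\ref{iter}) by a sum, then use Young's inequality and
(\ref{dyadic}).

(ii) Take the same $g_{k}$ if $k\leq 0$, and $g_{k}:=d_{k}$ if $k>0$. By (\ref{norm}),
$\bar{F}_{k}\leq C2^{(\beta-\lambda)k}$ for every $k$ and $d_{k}\leq\bar{M}_{k}\leq C$
for $k>0$. Thus, $g_{i}\leq C2^{\delta i}$ for every $i$, and (\ref{iter}) gives the
result.
\end{proof}

\section{Sufficiency when $\theta=1$ or $\alpha=\beta$\label{equal}}

In this section, the splitting is used with $\lambda=\beta$. If $(S_{\theta})$ holds
and $\tau_{\theta}\geq 0$, H\"{o}lder's inequality for sequences gives
\begin{equation}\label{holder}
|(a_{k}^{\theta}b_{k}^{1-\theta})|_{r}\leq|a|_{p}^{\theta}|b|_{q}^{1-\theta}
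\qquad(a_{k},b_{k}\geq 0).
\end{equation}
Together with Theorem \ref{locest} and (\ref{dyadic}), this shows that
\begin{equation}\label{main}
[D^{j}u]_{\beta,r}\leq C\big([Au]_{\beta-\ell,p}^{\theta}
[D^{j}u]_{\beta,q}^{1-\theta}+|\bar{M}|_{r}\big),\qquad\forall u\in X.
\end{equation}
Only $|\bar{M}|_{r}$ remains to be estimated.

\begin{theorem}\label{nonres}
Suppose that $\beta\notin\Lambda$, that $\tau_{\theta}\geq 0$ and that $(S_{\theta})$
holds. Then, (\ref{ckn}) with $\alpha=\gamma=\beta$ holds for every $u\in X$ such that
$\bar{M}_{k}=O(2^{\varepsilon_{\beta}|k|})$.
\end{theorem}

\begin{proof}
Here $\bar{M}=d$, so that $|\bar{M}|_{p}\leq C[Au]_{\beta-\ell,p}$ by Corollary
\ref{poincare} (i). Also, $|\bar{M}|_{q}\leq C[D^{j}u]_{\beta,q}$. Now use
(\ref{holder}) with $a=b=\bar{M}$, and (\ref{main}).
\end{proof}

When $\beta\in\Lambda$, we need a discrete form of the one-dimensional
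Gagliardo-Nirenberg inequality. Let $T$ denote the shift $(Ty)_{k}:=y_{k+1}$.

\begin{lemma}\label{discrete}
Let $s\in\{1,2\}$ and $\tau_{\theta}\geq\theta s$. If $y$ is a finitely supported
sequence in a normed space and $z:=(T-I)^{s}y$, then
$|y|_{r}\leq C|z|_{p}^{\theta}|y|_{q}^{1-\theta}$.
\end{lemma}

\begin{proof}
If $1\leq i\leq n$, the sequence $(T^{i}-I)^{s}y=(I+T+\dots+T^{i-1})^{s}z$ is bounded by
$n^{s-1/p}|z|_{p}$. Expand $(T^{i}-I)^{s}$, isolate the term $y_{k}$ and average over
$i$. This gives
\[
|y|_{\infty}\leq C\big(n^{-1/q}|y|_{q}+n^{s-1/p}|z|_{p}\big).
\]
Since $|y|_{\infty}\leq|y|_{q}$, the inequality extends to all real $n>0$. The infimum
over $n$ yields $|y|_{\infty}\leq C|z|_{p}^{\vartheta}|y|_{q}^{1-\vartheta}$, where
$\vartheta:=\frac1q(\frac1q+s-\frac1p)^{-1}$. With $\eta:=\theta/\vartheta$, the
hypothesis reads $\frac1r\leq\frac{1-\eta}{q}$. Hence,
$|y|_{r}\leq|y|_{q/(1-\eta)}\leq|y|_{\infty}^{\eta}|y|_{q}^{1-\eta}$ and the result
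follows.
\end{proof}

\begin{theorem}\label{res}
The conditions of Theorem \ref{thA} are sufficient if $\theta=1$ or $\alpha=\beta$.
\end{theorem}

\begin{proof}
If $\theta=1$, the value of $\alpha$ is irrelevant, so we assume $\alpha=\beta=\gamma$.
For $u\in C_{0}^{\infty}(\RS;V)$, the sequences $\bar{M}$, $d$ and $y$ are finitely
supported. By Theorem \ref{nonres}, we may assume $s:=s(\beta)\geq 1$. By Corollary
\ref{poincare} (i) and (\ref{split}),
\[
|d|_{p}+|(T-J)y|_{p}\leq C[Au]_{\beta-\ell,p},\qquad
|d|_{q}+|y|_{q}\leq C[D^{j}u]_{\beta,q}.
\]
If $s=1$, then $J=I$. If $s=2$, then $(T-I)^{2}=(T+J-2I)(T-J)$, because $T$ and $J$
commute and $(J-I)^{2}=0$. In both cases,
$|(T-I)^{s}y|_{p}\leq C[Au]_{\beta-\ell,p}$. Therefore, (\ref{holder}) bounds $|d|_{r}$,
and Lemma \ref{discrete} bounds $|y|_{r}$, by the right-hand side of (\ref{ckn}). Since
$|\bar{M}|_{r}\leq|d|_{r}+|y|_{r}$, (\ref{main}) completes the proof.
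\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Inequality (\ref{L1}) is (\ref{ckn}) with $p=\theta=1$ and $\beta=\gamma=\ell-N-b$.
Condition (i) of the corollary is $(S_{1})$ and, by Theorem \ref{thC}, condition (ii)
means $\beta\notin\Lambda$. Thus, the first assertion follows from Theorems \ref{necA}
and \ref{res}. If $b>\ell-N$, then $\beta<0$, so that $\bar{M}$ is bounded for every
$u\in C_{0}^{\infty}(\R^{N};V)$ and Theorem \ref{nonres} applies.
\end{proof}

\begin{theorem}\label{embeq}
Conditions (iii) and (iv) of Theorem \ref{thB} are sufficient.
\end{theorem}

\begin{proof}
If $u\in\cW$, then $|\bar{M}|_{q}\leq C[D^{j}u]_{\beta,q}$. In case (iii),
$|\bar{M}|_{r}\leq|\bar{M}|_{q}$. If $r\geq p$, use (\ref{main}) with $\theta=1$. If
$q<r<p$, use it with the $\theta\in(0,1)$ for which $\tau_{\theta}=0$, so that
$(S_{\theta})$ holds. In case (iv), there is $\theta\in(0,1]$ with $\tau_{\theta}=0$,
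and Theorem \ref{nonres} applies because $\bar{M}$ is bounded.
\end{proof}

\section{Sufficiency when $\alpha\neq\beta$\label{distinct}}

We assume $\alpha<\beta$. The only tools in this section are (\ref{J}),
(\ref{split}) and Theorems \ref{locest} and \ref{three}, with their consequences.
These are symmetric under the change of $k$ into $-k$ and of $J$ into $J^{-1}$. Hence,
the case $\alpha>\beta$ is obtained by exchanging the roles of $0$ and $\infty$.

\begin{lemma}\label{decay}
Let $\alpha<\mu<\beta$ and let $u$ satisfy (\ref{norm}). If either
$u\in C_{0}^{\infty}(\RS;V)$ or $(\alpha,\mu]\cap\Lambda=\emptyset$, then
$M_{k}\leq C2^{\mu k}$ for $k\leq 0$.
\end{lemma}

\begin{proof}
If $u\in C_{0}^{\infty}(\RS;V)$, choose a noninteger $\lambda\in(\mu,\beta)$. Then,
$d=\bar{M}$ and Corollary \ref{poincare} (ii) gives the result.

Suppose now that $(\alpha,\mu]\cap\Lambda=\emptyset$. Let $\mu^{*}$ be the supremum of
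the $t\leq\beta$ such that $M_{k}\leq C2^{tk}$ for $k\leq 0$, with one constant $C$ for
all the $u$ satisfying (\ref{norm}). It suffices to prove that $\mu^{*}>\mu$.

We first show that $\mu^{*}>\alpha$, by using the splitting with $\lambda=\alpha$. By
(\ref{norm}), $\bar{M}_{k}\rightarrow 0$ as $k\rightarrow-\infty$, and Corollary
\ref{poincare} (ii) gives $d_{k}\leq C2^{\delta k}$ for $k\leq 0$. By (\ref{J}) and
(\ref{split}), the points $z_{k}:=J^{-k}y_{k}$ satisfy
$|z_{k+1}-z_{k}|\leq C(1+|k|)2^{\delta k}$ for $k<0$. Thus, they have a limit
$z\in\cH_{\alpha}$ as $k\rightarrow-\infty$, and
\[
|y_{k}-J^{k}z|\leq C(1+|k|)^{2}2^{\delta k}\qquad(k\leq 0).
\]
Since $|y_{k}|\leq 2\bar{M}_{k}\rightarrow 0$, it follows that
$z+k(J-I)z=J^{k}z\rightarrow 0$, whence $z=0$. As a result,
$\bar{M}_{k}\leq d_{k}+|y_{k}|\leq C2^{\delta k/2}$ for $k\leq0$, and $\mu^{*}>\alpha$.

If $\mu^{*}\leq\mu$, then $\mu^{*}\notin\Lambda$ and $\mu^{*}<\beta$. By definition of
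$\mu^{*}$, the hypothesis of Corollary \ref{poincare} (ii) holds with
$\lambda=\mu^{*}$. Its conclusion is $M_{k}\leq C2^{(\mu^{*}+\delta)k}$ for $k\leq0$, which
is a contradiction.
\end{proof}

\begin{theorem}\label{interp}
Suppose that $\gamma=\theta\beta+(1-\theta)\alpha$ with $0<\theta<1$ and that
$(S_{\theta})$ holds. If $u$ satisfies (\ref{norm}) and either
$u\in C_{0}^{\infty}(\RS;V)$ or $(\alpha,\gamma]\cap\Lambda=\emptyset$, then
$[D^{j}u]_{\gamma,r}\leq C$.
\end{theorem}

\begin{proof}
Since $\Lambda\subset\Z$, Lemma \ref{decay} applies with some $\mu>\gamma$. Also,
$M_{k}\leq C2^{\alpha k}$ and $\alpha<\gamma$. Thus,
$2^{-\gamma k}M_{k}'\leq C2^{-\eta|k|}$ for some $\eta>0$ and every $k\in\Z$. Set
$a_{k}:=2^{-\beta k}F_{k}'$ and $b_{k}:=2^{-\alpha k}Q_{k}'$, so that
$|a|_{p}+|b|_{q}\leq C$. Whenever $(S_{t})$ holds, Theorem \ref{locest} gives
\begin{equation}\label{last}
2^{-\gamma k}R_{k}\leq
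C\big(2^{(t-\theta)(\beta-\alpha)k}a_{k}^{t}b_{k}^{1-t}+2^{-\eta|k|}\big).
\end{equation}
If $\tau_{\theta}\geq 0$, take $t=\theta$ and use (\ref{holder}). If $\tau_{\theta}<0$,
then $(S_{t})$ holds for $t=\theta\pm\varepsilon$ with $\varepsilon>0$ small. Take
$t=\theta-\varepsilon$ when $k\geq 0$ and $t=\theta+\varepsilon$ when $k<0$. Since $a$ and
$b$ are bounded, the right-hand side of (\ref{last}) then decays exponentially in $|k|$.
In both cases, (\ref{dyadic}) gives the result.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thA}]
Only the case $\alpha\neq\beta$, $\theta<1$ remains. Let
$0\neq u\in C_{0}^{\infty}(\RS;V)$. Then, $D^{j}u\neq 0$, and $Au\neq 0$ by (K1). By
condition (i), (\ref{ckn}) is invariant when $u(x)$ is replaced by $cu(tx)$. Since
$\alpha\neq\beta$, the numbers $c,t>0$ can be chosen so that both norms in (\ref{norm})
equal $1$. Now use Theorem \ref{interp}.
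\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thB}]
Condition (i) is trivially sufficient, so only (ii) remains. By homogeneity, we may
assume (\ref{norm}). If $\theta<1$, use Theorem \ref{interp}. If $\theta=1$, then
$\beta\notin\Lambda$ and Lemma \ref{decay} applies to every $\mu\in(\alpha,\beta)$. Thus,
$2^{-\beta k}M_{k}=O(2^{\varepsilon_{\beta}|k|})$, and Theorem \ref{nonres} with $\theta=1$
yields $[D^{j}u]_{\beta,r}\leq C[Au]_{\beta-\ell,p}$.
\end{proof}

\section{Examples\label{examples}}

\subsection{Korn type inequalities\label{exKorn}}

Let $Au=e(u):=\frac12(Du+Du^{T})$ and $j=0$. The solutions in $\RS$ are the
infinitesimal rigid motions, so that $\Lambda=\{0,1\}$, $\nu=1$ and $\kappa=\infty$. By
Corollary \ref{corD}, if $1\leq r\leq\frac{N}{N-1}$, the inequality
\[
\Big(\int_{\R^{N}}|x|^{(b-1+N)r-N}|u|^{r}dx\Big)^{1/r}
\leq C\int_{\R^{N}}|x|^{b}|e(u)|\,dx
\]
holds on $C_{0}^{\infty}(\RS;\R^{N})$ if and only if $b\notin\{-N,1-N\}$. If $N\geq 3$ and
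$e(u)$ is replaced by its trace-free part, the solutions are the conformal Killing
fields and $\nu=2$. The only additional exception is $b=-N-1$.

For $\bar{\partial}$ acting on functions of $n\geq 2$ complex variables, $\nu=\infty$, and
$\kappa=\infty$ by Hartogs' theorem. Hence, the exceptions are the integers
$b\leq 1-2n$. In particular, the validity of (\ref{L1}) for all $b\geq 0$ does not
require a finite dimensional kernel.

\subsection{Canceling operators with finite $\kappa$\label{exHodge}}

Let $A=(d,d^{*})$ act on differential forms of degree $2\leq i\leq N-2$. This operator
is elliptic and canceling \cite{VS13}. Let $\omega\neq 0$ be a constant $i$-form and set
$Y(\xi):=|\xi|^{-2}\xi\wedge(\xi\lrcorner\,\omega)$. Then, $\xi\wedge Y=0$ and
$\xi\lrcorner\,Y=\xi\lrcorner\,\omega$, so that $AY\in\cR_{1}$. The form $Y$ is nonzero and
homogeneous of degree $0$. It is not constant, because $\xi\wedge Y=0$ for every $\xi$.
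Thus, $\kappa=1$ and, when $b\geq 0$, the inequality
\[
\int_{\R^{N}}|x|^{b-1}|u|\,dx\leq C\int_{\R^{N}}|x|^{b}(|du|+|d^{*}u|)\,dx
\]
holds if and only if $b$ is not a positive integer.

Next, let $A=D^{n}\Delta$ act on scalar functions, where $n\geq 0$. The members of the
spaces $\cR_{i}$ have the form $|\xi|^{2}\xi^{\otimes n}Y(\xi)$ with $Y$ rational. The
denominator of $|\xi|^{2}Y$ divides both $\xi_{1}^{n}$ and $\xi_{2}^{n}$, so that
$|\xi|^{2}Y$ is a polynomial. The least degree is obtained when $Y=|\xi|^{-2}$, whence
$\kappa=n=m-2$. Thus, every value of $\kappa$ occurs, and the bound in Theorem \ref{thC}
(ii) is attained.

\subsection{The gradient and the Laplacian\label{exLap}}

If $A=\nabla$, then $\Lambda=\{0\}$ and Theorem \ref{thB} reduces to the theorem of
\cite{Ra12} for $N\geq 2$. The weight exponent $-N$, which is critical there,
corresponds to the degree of the constants.

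If $A=\Delta$ and $j=0$, then $\Lambda=\{\lambda\in\Z:\lambda\geq 0\text{ or }
\lambda\leq 2-N\}$. Although $\Delta$ is not canceling, Theorem \ref{thA} shows that the
interpolation inequalities with $p=1$, $\theta<1$ and $\alpha\neq\beta$ hold on the whole
range $\tau_{\theta}\leq 2\theta/N$, with the single exception $q=r=\frac{N}{N-2}$.

When $\alpha=\beta\in\Lambda$, conditions (ii) and (iii) of Theorem \ref{thA} require
$\ell\geq Ns(\beta)$. For the gradient, this never happens, in agreement with
\cite{Ra12}. For the Laplacian in the plane, $s(\beta)=1$ if $\beta$ is a nonzero
integer, and (\ref{ckn}) then holds exactly when $\tau_{\theta}=\theta$. In contrast,
$s(0)=2$ because of the solution $\log|x|$, and (\ref{ckn}) fails for every
$\theta\in(0,1]$ when $\alpha=\beta=0$.

\end{document}
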